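\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Definition}{Definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\parindent=0cm
\parskip=4pt

\title{On unavoidable finite quotients of link groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite nilpotent group. We prove that $G$ is a quotient of the group of every link with sufficiently many components, however these are knotted or linked. The same statement is false for a supersolvable metabelian group of order $486$. More precisely, it holds throughout a subgroup-closed saturated formation if and only if the formation consists of nilpotent groups.
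\end{abstract}

\maketitle

Let $L\subset S^3$ be a link with $n$ components, and set $\pi_L:=\pi_1(S^3\setminus L)$. The finite quotients of $\pi_L$ are the groups of the connected finite Galois covers of $S^3$ that are unbranched outside $L$. Since $\pi_L^{ab}\simeq \Z^n$, a given finite abelian group is such a quotient as soon as $n$ is large. We ask which nonabelian groups are forced in the same way.

\begin{Definition}
A finite group $G$ is unavoidable if there is an integer $n(G)$ such that $\pi_L$ surjects onto $G$ for every link $L\subset S^3$ with at least $n(G)$ components.
\end{Definition}

The question whether large homology forces large nonabelian quotients has mostly been studied for closed $3$-manifolds. It was once conjectured that their fundamental groups have free quotients of rank at least $b_1/3$. This was disproved by Harvey \cite{Ha}, Leininger--Reid \cite{LR} and Sikora \cite{Si}. In Harvey's examples $b_1$ is arbitrary and there is no nonabelian free quotient. Sawin and Wood \cite{SW} have since described which finite quotients a closed oriented $3$-manifold group can have and omit. A large Betti number does not even force the $p$-groups of class two (see Proposition~\ref{closed}).

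For links, a theorem of Milnor \cite{Mi} shows that $\pi_L$ has the same nilpotent quotients as a free group when the Milnor invariants of $L$ vanish. One cannot reduce to this case by passing to a sublink, since already all the linking numbers may be nonzero. Our main result is that no hypothesis on these invariants is needed.

\begin{Theorem}\label{main1}
Let $G$ be a finite nilpotent group and $M$ a closed connected oriented $3$-manifold. There is an integer $n(G,M)$ such that $\pi_1(M\setminus L)$ surjects onto $G$ for every link $L\subset M$ with at least $n(G,M)$ components. In particular, every finite nilpotent group is unavoidable.
\end{Theorem}

In the dictionary between knots and primes \cite{Mo}, this corresponds to the realization of nilpotent groups over $\Q$ by Scholz, Reichardt and Shafarevich (\cite[Chapter 2]{Se1}, \cite{Sh}). We use their local condition: along each branch component, the longitude is sent to a power of the meridian. In arithmetic this is arranged by choosing the ramified primes with Chebotarev's theorem. Here the components are given in advance, and we choose among them with Ramsey's theorem.

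The idea of cancelling an obstruction by grouping generators with equal invariants goes back to Shafarevich \cite{Sh}. Combinatorial selection is also central to the work of Smith \cite{Sm} and Demeio \cite{De}. The device of making a polynomial symmetric by Ramsey's theorem, and then using congruences for binomial coefficients, appears in Alon--Beigel \cite{AB}.

\medskip

Our second result shows that nilpotency cannot be weakened to supersolvability. Let $p\neq q$ be primes, and set
$$k=\F_p(\mu_q),\qquad R=k[T_1,T_2]/(T_1,T_2)^2,\qquad Q=\mu_q\times(1+\F_pT_1+\F_pT_2)\subset R^\times .$$
The group $G_{p,q}:=R\rtimes Q$ is metabelian. For instance $G_{3,2}$ is supersolvable of order $486$.

\begin{Theorem}\label{main2}
(i) For all primes $p\ne q$ and every $n\geq 1$, there is a link $L\subset S^3$ with $n$ components such that $\pi_L$ does not surject onto $G_{p,q}$.\\
(ii) Let $\mathcal C$ be a class of finite groups closed under subgroups, quotients and finite products, and containing $G$ whenever it contains the Frattini quotient $G/\Phi(G)$. Then every group in $\mathcal C$ is unavoidable if and only if every group in $\mathcal C$ is nilpotent.
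\end{Theorem}

These links are built by surgery, following the method used by Levine \cite{Le} and Bailey \cite{Ba} to realize Alexander invariants.

We also show that coprime extensions of nilpotent groups by abelian kernels are unavoidable, and that Theorem~\ref{main1} extends to all compact domains in $S^3$ with large first Betti number. We do not determine all unavoidable groups, and our value of $n(G)$ is a Ramsey number which we have not tried to optimize. We do not know of an earlier statement of the question in this form for links.

\medskip

All links are smooth and oriented, and longitudes in $S^3$ are zero-framed. We write $F_n$ for the free group on $x_1,\dots,x_n$, and $\gamma_1\Gamma=\Gamma\supset\gamma_2\Gamma\supset\cdots$ for the lower central series of a group $\Gamma$.

\section{Tools for link groups}

\subsection{Nilpotent quotients}

We will use the following presentation \cite[Theorem 4]{Mi}.

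\begin{theo}[Milnor]\label{milnor}
Let $L\subset S^3$ have $n$ components, and let $c\geq1$. There are meridian-longitude pairs $(m_i,\ell_i)$ for the components of $L$, and words $w_1,\dots,w_n\in F_n$, such that $x_i\mapsto m_i$ induces an isomorphism
$$\langle x_1,\dots,x_n \mid [x_1,w_1],\dots,[x_n,w_n],\ \gamma_{c+1}F_n\rangle\ \simeq\ \pi_L/\gamma_{c+1}\pi_L$$
sending $w_i$ to $\ell_i$.
\end{theo}

Hence, if $G$ has class at most $c$, a homomorphism $\theta:F_n\to G$ defines a homomorphism $\pi_L\to G$ provided that, for every $i$,
\begin{equation}\label{scholz}
\theta(x_i)=1\qquad\text{or}\qquad \theta(w_i)\in\langle\theta(x_i)\rangle .
\end{equation}

\subsection{Homogeneous sets of indices}

The Magnus expansion $x_i\mapsto 1+X_i$ writes $w\in F_n$ as a noncommutative power series
$$w=\sum_J c_J(w)\,X_{i_1}\cdots X_{i_t},\qquad c_J(w)\in\Z,$$
where $J=(i_1,\dots,i_t)$ runs over the finite sequences in $\{1,\dots,n\}$, and $c_\emptyset(w)=1$. Two sequences of integers $(i_a)$ and $(i'_a)$ of the same length are {\it similar} if $i_a<i_b\iff i'_a<i'_b$ for all $a,b$.

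\begin{lemm}\label{ramsey}
Let $N\geq2$ and $h,r\geq0$. For $n$ large in terms of $N,h,r$, and for all $w_1,\dots,w_n,v_1,\dots,v_r\in F_n$, there is a subset $H\subset\{1,\dots,n\}$ of size $h$ with the following properties. For $i,i'\in H$ and sequences $J,J'$ in $H$ of length less than $N$:
\begin{enumerate}
\item[$(i)$] if $(i,J)$ and $(i',J')$ are similar, then $c_J(w_i)\equiv c_{J'}(w_{i'})\pmod N$;
\item[$(ii)$] if $J$ and $J'$ are similar, then $c_J(v_j)\equiv c_{J'}(v_j)\pmod N$ for every $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Color each $N$-element subset $\{e_1<\dots<e_N\}$ by the list of the residues modulo $N$ of
$$c_{(e_{a_1},\dots,e_{a_t})}(w_{e_{a_0}})\quad\text{and}\quad c_{(e_{a_1},\dots,e_{a_t})}(v_j),$$
indexed by $t<N$, by $a_0,\dots,a_t\in\{1,\dots,N\}$ and by $j$. The number of colors is bounded in terms of $N$ and $r$. By Ramsey's theorem \cite{Ra}, for $n$ large there is a set of size $h+N$ whose $N$-element subsets all have the same color. Let $H$ consist of its $h$ smallest elements.

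A sequence $(i,J)$ as in the statement has at most $N$ distinct entries. Complete them to an $N$-element set using some of the $N$ discarded elements. The positions of the entries of $(i,J)$ in this set depend only on the similarity class of $(i,J)$. This gives $(i)$, and the same argument gives $(ii)$.
\end{proof}

\subsection{Moving auxiliary curves}\label{aux}

This subsection is needed only for Theorem~\ref{main2}.

Let $U=U_1\cup\dots\cup U_n$ be the trivial link. Set $\Lambda=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $I\subset\Lambda$ be the augmentation ideal, and let $a\mapsto\bar a$ be the involution inverting each $t_i$.

An {\it auxiliary link} is a link $C\subset S^3\setminus U$ whose components $C_j$ have linking number zero with every $U_i$. Let $Y$ be the exterior of $U\cup C$, with a base point $y$. The linking numbers with the $U_i$ define a surjection $\chi:\pi_1(Y,y)\to\langle t_1,\dots,t_n\rangle\simeq\Z^n$. Let $\tilde Y\to Y$ be the associated cover and $\tilde y$ the full preimage of $y$. Consider the $\Lambda$-module
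$$\A(C):=H_1(\tilde Y,\tilde y).$$
Lifting loops from a fixed point of $\tilde y$ gives a map $g\mapsto[g]$ from $\pi_1(Y,y)$ to $\A(C)$, with $[gh]=[g]+\chi(g)[h]$. Every crossed homomorphism from $\pi_1(Y,y)$ to a $\Lambda$-module is the composite of this map with a $\Lambda$-linear map \cite{Cr}.

Join $y$ by a path to the boundary torus of each $C_j$. This gives a meridian $m_j$ and a longitude $\ell_j$, both in $\ker\chi$. It also singles out a lift $\tilde C_j\subset\tilde Y$ of the torus, and this lift carries the classes $[m_j]$ and $[\ell_j]$.

\begin{prop}\label{move}
Let $C$ be an auxiliary link, let $j\ne h$, and let $a\in I$. There are an auxiliary link $C'$ and an identification of $\Lambda$-modules $\A(C')=\A(C)$ such that:
\begin{enumerate}
\item[$(i)$] $C'$ is isotopic to $C$ in $S^3$, and each $C'_l$ is freely homotopic to $C_l$ in $S^3\setminus U$;
\item[$(ii)$] $[m'_l]=[m_l]$ for every $l$, and $[\ell'_l]=[\ell_l]$ for $l\neq j,h$;
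\item[$(iii)$] $[\ell'_j]=[\ell_j]+a[m_h]$ and $[\ell'_h]=[\ell_h]+\bar a[m_j]$.
\end{enumerate}
\end{prop}

\begin{proof}
$\bullet$ We first compute the effect of one crossing change between $C_j$ and $C_h$. It takes place in a ball $B$ which misses the base paths and meets $U\cup C$ in two trivial arcs. Let $Z$ be the part of $Y$ outside $B$, and let $\Sigma=\partial B\cap Y$, a sphere with four holes.

The map $\chi$ is trivial on $B\cap Y$. The map $H_1(\Sigma)\to H_1(B\cap Y)\simeq\Z^2$ is onto, and its kernel is generated by the relations equating the meridians at the two ends of each arc. By Mayer--Vietoris, $\A(C)$ is the quotient of $H_1(\tilde Z,\tilde y)$ by the lifts of these relations. This description is the same before and after the crossing change. It identifies the two modules, compatibly with $(ii)$ and with their projections to the free abelian group on the meridians of $U\cup C$.

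The lift of $B\cap Y$ meeting $\tilde C_j$ also meets $t\tilde C_h$, for some monomial $t$. We may take $\ell_j$ and $\ell'_j$ to agree outside $B$, so that
$$[\ell'_j]-[\ell_j]\in \Z[m_j]+\Z\,t[m_h].$$
The two coefficients can be read off from ordinary linking numbers. The first is $0$, since both longitudes are zero-framed. The second is the change $\varepsilon=\pm1$ in the linking number of $C_j$ and $C_h$. Arguing in the same way for $C_h$, we obtain
\begin{equation}\label{crossing}
[\ell'_j]=[\ell_j]+\varepsilon t[m_h],\qquad [\ell'_h]=[\ell_h]+\varepsilon t^{-1}[m_j].
\end{equation}

$\bullet$ Fix $i$. After an isotopy of $C$ in $S^3\setminus U$, there is a cylinder $D^2\times[0,1]$ meeting $U\cup C$ in three vertical segments, which belong to $U_i$, $C_j$ and $C_h$. Remove from $D^2$ the points given by $U_i$ and $C_h$. Let $\sigma$ and $\tau$ be simple loops around these two points respectively, based at the point given by $C_j$. Replace the segment of $C_j$ by the graph of the loop $\tau\sigma\tau^{-1}\sigma^{-1}$, and call the result $C'$.

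If we forget $U$, the inserted braid is trivial. Hence $C'$ is isotopic to $C$ in $S^3$.

On the other hand, two crossing changes between $C'_j$ and $C'_h$ remove the letters $\tau$ and $\tau^{-1}$, and they return us to $C$ up to isotopy in $S^3\setminus U$. This completes $(i)$. These crossing changes have opposite signs. Between them the strand of $C'_j$ turns once around $U_i$ while that of $C'_h$ does not, so their monomials differ by a factor $t_i^{\pm1}$. By \eqref{crossing}, we get $(ii)$ and $(iii)$ with $a=\pm t(t_i-1)$ for some monomial $t$.

We can obtain any monomial $t$ by dragging $C_h$ along a suitable loop of $S^3\setminus U$ on its way to the cylinder. We can change the sign by replacing $\tau$ with $\tau^{-1}$. The elements $\pm t(t_i-1)$ generate $I$ additively, so repeating the operation gives every $a\in I$.
\end{proof}

\section{A simultaneous evaluation result}

We now show that condition \eqref{scholz} can be met, with prescribed image, for an arbitrary long list of words. The extra words $v_j$ will account for the ambient manifold. The set $B_0$ will provide components that split completely.

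\begin{theo}\label{blocks}
Let $G$ be a nilpotent group of order $N\geq2$, let $g_1,\dots,g_d\in G$, and let $r,s\geq0$. Suppose that $n$ is large in terms of $N,d,r,s$, and let $w_1,\dots,w_n,v_1,\dots,v_r\in F_n$. Then there are disjoint subsets $B_0,B_1,\dots,B_d$ of $\{1,\dots,n\}$, with $|B_0|=s$ and $|B_a|=N$ for $a\geq1$, such that the homomorphism
$$\theta:F_n\to G,\qquad \theta(x_i)=\begin{cases}g_a&\text{if } i\in B_a \text{ with } a\geq1,\\ 1&\text{otherwise,}\end{cases}$$
satisfies:
\begin{enumerate}
\item[$(i)$] $\theta(w_i)\in\langle g_a\rangle$ for $i\in B_a$ and $a\geq1$;
\item[$(ii)$] $\theta(w_i)=1$ for $i\in B_0$;
\item[$(iii)$] $\theta(v_j)=1$ for $j=1,\dots,r$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $H$ of size $s+dN$ as in Lemma~\ref{ramsey}. Cut it into consecutive blocks $B_0<B_1<\dots<B_d$ of the required sizes. Set $g_0=1$, so that $(ii)$ is the case $a=0$ of $(i)$.

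The group $G$ is the product of its Sylow subgroups $G_p$, and $\langle g\rangle=\prod_p\langle g_p\rangle$ for $g=(g_p)\in G$. It therefore suffices to check the assertions for each component $\theta_p:F_n\to G_p$.

Set $N_p=|G_p|$. The augmentation ideal of $\F_p[G_p]$ is nilpotent of dimension $N_p-1$, so its $N_p$-th power is zero. Put $\xi_a=(g_a)_p-1$, and write $a(i)=a$ for $i\in B_a$. For every $w\in F_n$ we then have, in $\F_p[G_p]$,
\begin{equation}\label{expand}
\theta_p(w)=\sum_{J=(i_1,\dots,i_t)}c_J(w)\,\xi_{a(i_1)}\cdots\xi_{a(i_t)},
\end{equation}
where $t<N_p$ and the entries of $J$ lie in $B_1\cup\dots\cup B_d$.

$\bullet$ Take $w=w_i$ with $i\in B_a$ and $a\geq0$. Consider a sequence $J$ in \eqref{expand} having an entry outside $B_a$. Let $B_b$ be the first block other than $B_a$ that contains an entry of $J$. Let $S$ be the set of entries of $J$ in $B_b$, and put $e=|S|$. Then $0<e<N_p$.

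For each $e$-element subset $S'\subset B_b$, let $J'$ be obtained from $J$ by applying the increasing bijection $S\to S'$ and keeping the other entries. The sequences $J'$ so obtained form a class of size $\binom Ne$. These classes partition the sequences having an entry outside $B_a$.

The blocks are intervals of $H$ and $i\notin B_b$, so $(i,J')$ is similar to $(i,J)$. By Lemma~\ref{ramsey}, $c_{J'}(w_i)=c_J(w_i)$ in $\F_p$. The products of the $\xi$'s attached to $J$ and $J'$ are also equal. Thus all members of a class contribute the same term to \eqref{expand}. Now $e\binom Ne=N\binom{N-1}{e-1}$ is divisible by $N_p$ and $e$ is not, so $p$ divides $\binom Ne$. Every class therefore contributes zero.

What remains of \eqref{expand} is a polynomial in $\xi_a$. Hence the group element $\theta_p(w_i)$ lies in the subalgebra $\F_p[\langle (g_a)_p\rangle]$, and so it lies in $\langle(g_a)_p\rangle$. This proves $(i)$ and $(ii)$.

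$\bullet$ Take $w=v_j$. We group all the nonempty sequences in the same way, now letting $B_b$ be the first block that contains an entry of $J$. By Lemma~\ref{ramsey}$(ii)$, only the constant term of \eqref{expand} survives. This proves $(iii)$.
\end{proof}

\begin{rema}
No individual coefficient $c_J(w_i)$ is required to vanish. When $r=0$, the count in degree one says that the components in a block all have the same linking number modulo $N$ with a given component of another block, so the sum of these $N$ linking numbers is zero modulo $N$.
\end{rema}

\section{Applications}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{main1}]
We may assume $G\neq1$. Let $c$ be the class of $G$, and let $g_1,\dots,g_d$ be generators. By the Lickorish--Wallace theorem \cite[Chapter 9]{Ro}, $M$ is obtained by surgery on a link $C\subset S^3$. Fix such a link, and let $r$ be its number of components.

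Let $L\subset M$ have $n$ components. After an isotopy, $L$ misses the surgery solid tori, and we may view $L\cup C$ as a link in $S^3$. The group $\pi_1(M\setminus L)$ is the quotient of $\pi_{L\cup C}$ by one word in the meridian and longitude of each component of $C$.

Apply Theorem~\ref{milnor} to $L\cup C$, numbering the components of $C$ last. Set $x_{n+1}=\dots=x_{n+r}=1$ in the words representing the longitudes. We get words $w_1,\dots,w_n\in F_n$ for $L$, and $v_1,\dots,v_r\in F_n$ for $C$.

For $n$ large in terms of $G$ and $r$, let $\theta$ be given by Theorem~\ref{blocks}. Extend it to $F_{n+r}$ by sending the last $r$ generators to $1$. Condition \eqref{scholz} holds at every component of $L\cup C$, so we obtain a homomorphism $\pi_{L\cup C}\to G$. It kills the meridians of $C$ by construction, and the longitudes of $C$ by $(iii)$. Hence it factors through $\pi_1(M\setminus L)$. Its image contains every $g_a$, so it is onto.
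\end{proof}

\begin{rema}\label{split}
Fix $s\geq0$ and take $M=S^3$. By Theorem~\ref{blocks}$(ii)$, if $n$ is large in terms of $G$ and $s$, the surjection can be chosen to kill both the meridian and the longitude of $s$ components of $L$.
\end{rema}

\subsection{Avoiding a metabelian group}

We keep the notation $k,R,Q$ of the introduction and set $\m=(T_1,T_2)\subset R$. Reduction modulo $\m$ gives a surjection from $G_{p,q}$ onto the nonabelian group $k\rtimes\mu_q$.

\begin{lemm}\label{linear}
Let $n,s\geq1$ and $b=ns$. There are integer matrices $P_1,\dots,P_n$ of size $b\times b$, and $W_0$ of size $b\times s$, with the following properties over $k$. For $\alpha\in\F_p^n$, write $P(\alpha)=\sum_i\alpha_iP_i$.
\begin{enumerate}
\item[$(i)$] $W_0$ is injective, and $P(\alpha)$ is invertible for $\alpha\ne0$.
\item[$(ii)$] Let $\alpha,\beta\in\F_p^n$ be linearly independent, and let $u\in k^b$. If $P(\alpha)u$ and $P(\beta)u$ both lie in the image of $W_0$, then $u=0$.
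\end{enumerate}
\end{lemm}

\begin{proof}
Each assertion says that a linear map defined over $\F_p$ is injective, so we may work over $\F_p$. Let $\omega_1,\dots,\omega_n$ be a basis of $\F_{p^n}$, and identify $\F_p^b$ with $(\F_{p^n})^s$. Let $P_i$ lift multiplication by $\omega_i$, and let $W_0$ lift the inclusion $\F_p^s\subset(\F_{p^n})^s$. Then $(i)$ is clear.

In $(ii)$, suppose that $u$ has a nonzero coordinate $u_j\in\F_{p^n}$. Then $\sum\alpha_i\omega_i$ and $\sum\beta_i\omega_i$ both lie in $\F_pu_j^{-1}$, which contradicts the independence of $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) For $n=1$ any knot will do, since $Q$ is not cyclic. Suppose $n\geq2$, and set $s=\binom n2$ and $b=ns$. We use the notation of \S\ref{aux} and Lemma~\ref{linear}.

Choose integers $e,f$ with $eq^n+fp=1$, and set
$$\eta=fp+e\prod_{i=1}^n\big(1+t_i^p+\dots+t_i^{p(q-1)}\big)\in\Lambda,$$
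$$P=\eta\,\mathrm{Id}+\sum_{i=1}^n(t_i^q-1)P_i,\qquad W=(1-\eta)W_0 .$$
Since $\eta$ has augmentation $1$, the entries of $P-\mathrm{Id}$ and of $W$ lie in $I$.

\smallskip

$\bullet$ We first construct the link. Choose disjoint knots $E_1,\dots,E_s$ in $S^3\setminus U$ representing the conjugacy classes of the commutators $[x_i,x_{i'}]$, $i<i'$, in $\pi_U=F_n$. After changing crossings among the $E_j$, we may assume that they form a trivial link in $S^3$. Add $b$ Hopf links $D_l^+\cup D_l^-$ of linking number $1$, lying in disjoint balls away from $U$ and the $E_j$. We get an auxiliary link.

Let $m^\pm$ and $\ell^\pm$ be the column vectors of the classes of the meridians and longitudes of the $D_l^\pm$. Let $m^E$ be the vector of the classes of the meridians of the $E_j$. If the two components of each Hopf link are based through a common path to its ball, then $\ell^+=m^-$ and $\ell^-=m^+$.

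Apply Proposition~\ref{move} to each pair $(D_l^+,D_{l'}^-)$ with $a=(P-\mathrm{Id})_{ll'}$, and to each pair $(D_l^+,E_j)$ with $a=W_{lj}$. We obtain an auxiliary link $C$ such that, in $\A(C)$,
\begin{equation}\label{relations}
\ell^+=Pm^-+Wm^E,\qquad \ell^-=\bar P^{\,T}m^+ .
\end{equation}

In $S^3$, the link $C$ is still a split union of unknots and Hopf links. Perform surgery with coefficient $1$ on the $E_j$ and coefficient $0$ on the $D_l^\pm$. The resulting manifold is $S^3$ \cite[Chapter 9]{Ro}, and $U$ becomes a link $L\subset S^3$ with $n$ components. The group $\pi_L$ is obtained from $\pi_1(Y)$ by killing the longitude of each $D_l^\pm$, and the product of the meridian and the longitude of each $E_j$.

The map $\chi$ induces a surjection from $\pi_L^{ab}\simeq\Z^n$ onto $\Z^n$, which must be an isomorphism. So every homomorphism from $\pi_L$ to an abelian group factors through $\chi$.

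\smallskip

$\bullet$ Suppose now that $\varphi:\pi_L\to R\rtimes Q$ is onto. View $\varphi$ on $\pi_1(Y)$ and write $\varphi(g)=(z(g),\rho(\chi(g)))$. Then $\rho$ extends to a ring homomorphism $\Lambda\to R$, and the crossed homomorphism $z$ gives a $\Lambda$-linear map $\A(C)\to R$. Write
$$\rho(t_i)=\zeta_i(1+\alpha_iT_1+\beta_iT_2),\qquad \zeta_i\in\mu_q,\quad \alpha_i,\beta_i\in\F_p .$$
These elements generate $Q$. Hence some $\zeta_i\neq1$, and $\alpha,\beta\in\F_p^n$ are linearly independent.

We have $\rho(t_i^p)=\zeta_i^p$, and $R$ has characteristic $p$, so $\rho(\eta)=\rho(\bar\eta)=0$. Moreover $\rho(t_i^{\pm q}-1)=\pm q(\alpha_iT_1+\beta_iT_2)$. Therefore
$$\rho(P)=-\rho(\bar P)=q\big(T_1P(\alpha)+T_2P(\beta)\big),\qquad \rho(W)=W_0 .$$

Let $u^\pm\in k^b$ be the reduction of $z(m^\pm)$ modulo $\m$, and write $z(m^E)=y_0+y_1T_1+y_2T_2$ with $y_0,y_1,y_2\in k^s$. The surgery relations give $z(\ell^\pm)=0$. Applying $z$ to \eqref{relations} and comparing coefficients, we find
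$$W_0y_0=0,\qquad qP(\alpha)u^-=-W_0y_1,\qquad qP(\beta)u^-=-W_0y_2,\qquad P(\alpha)^Tu^+=0 .$$
By Lemma~\ref{linear}, we get $y_0=0$ and $u^-=u^+=0$.

Thus the composite $\bar\varphi:\pi_1(Y)\to k\rtimes\mu_q$ kills every meridian of $C$, and it factors through $\pi_U=F_n$. By the surgery relations, it also kills the longitudes of the $E_j$. In $F_n$ these are conjugate to the commutators $[x_i,x_{i'}]$. Hence $\bar\varphi$ has abelian image, which contradicts the surjectivity of $\varphi$.

\medskip

(ii) If all groups in $\mathcal C$ are nilpotent, apply Theorem~\ref{main1}. Otherwise, let $S\in\mathcal C$ be a non-nilpotent group of least order. Its proper subgroups are nilpotent. Also $\Phi(S)=1$, since $S/\Phi(S)$ is not nilpotent. By Schmidt's description of minimal non-nilpotent groups \cite[III.5.2]{Hu}, we have $S\simeq k\rtimes\mu_q$ with $k=\F_p(\mu_q)$, for some primes $p\neq q$. It follows that
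$$G_{p,q}/\m\simeq S\times(\Z/p)^2\in\mathcal C.$$
The subgroup $\m$ is the commutator subgroup of the normal Sylow $p$-subgroup of $G_{p,q}$. It therefore lies in the Frattini subgroup of this normal subgroup, and hence in $\Phi(G_{p,q})$. So $G_{p,q}\in\mathcal C$, and this group is not unavoidable by (i).
\end{proof}

\subsection{More unavoidable groups}

Some non-nilpotent groups are unavoidable, for example $A_4$ and the dihedral groups of order $2m$ with $m$ odd.

\begin{prop}\label{coprime}
Let $H$ be a finite nilpotent group acting on a finite abelian group $A$ of order prime to $|H|$. Then $A\rtimes H$ is unavoidable.
\end{prop}

\begin{proof}
We may assume $H\ne1$. Suppose that $A$ is generated by $s$ elements. Let $L$ have enough components, and take $\psi:\pi_L\twoheadrightarrow H$ as in Remark~\ref{split}. Let $\tilde X$ be the corresponding cover of the exterior of $L$. Above the $s$ distinguished components lie $s|H|$ boundary tori, freely permuted by $H$. Their first rational homology is $V\simeq\Q[H]^{2s}$, and it carries a nondegenerate $H$-invariant intersection form.

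The kernel $V_0$ of $V\to H_1(\tilde X,\Q)$ is isotropic, because two cycles on $\partial\tilde X$ that bound in $\tilde X$ have intersection number zero. So $V/V_0$ surjects onto $V/V_0^\perp\simeq V_0^*\simeq V_0$. Each simple module thus occurs in $V/V_0$ with at least half its multiplicity in $V$. Hence $\Q[H]^s$ is a direct summand of $H_1(\tilde X,\Q)$.

Let $p$ divide $|A|$. Then $H_1(\tilde X,\Z_p)$ surjects onto an $H$-stable lattice of $\Q_p[H]^s$. Since $p\nmid|H|$, this lattice is projective, and so it is isomorphic to $\Z_p[H]^s$ \cite[\S\S15.5, 16.1]{Se2}. We obtain an equivariant surjection from $\ker\psi$ onto the $p$-part of $A$.

Together these maps give an equivariant surjection $\nu:\ker\psi\to A$. The group $\pi_L/\ker\nu$ is an extension of $H$ by the module $A$, and it splits because the orders are coprime.
\end{proof}

In particular $G_{p,q}/\m$ is unavoidable, although its Frattini extension $G_{p,q}$ is not.

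\subsection{Large Betti numbers}

For domains in $S^3$, the number of components can be replaced by the first Betti number.

\begin{coro}
Let $G$ be a finite nilpotent group generated by $d\geq1$ elements. Let $X\subset S^3$ be a compact connected smooth $3$-dimensional submanifold with $b_1(X)\geq d\cdot n(G)$. Then $\pi_1(X)$ surjects onto $G$.
\end{coro}

\begin{proof}
By Fox's re-embedding theorem \cite{Fo}, $X$ is homeomorphic to the exterior of a finite graph $\Gamma\subset S^3$. By Alexander duality, $b_1(\Gamma)=b_1(X)$. By general position, $\pi_1(S^3\setminus\Gamma)$ surjects onto $\pi_1(S^3\setminus\Gamma')$ for every subgraph $\Gamma'$.

Suppose that some connected component $\Gamma'$ has $b_1(\Gamma')=g\geq d$. Its complement has $H_1\simeq\Z^g$ and $H_2=0$. By Stallings' theorem \cite{St}, $\pi_1(S^3\setminus\Gamma')$ then has the same nilpotent quotients as $F_g$, and $G$ is one of them.

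Otherwise at least $n(G)$ components of $\Gamma$ contain a cycle. Choose one cycle in each, and apply Theorem~\ref{main1} to the resulting link.
\end{proof}

The embedding in $S^3$ cannot be dropped. This follows from a count of cup product forms, of the kind used by Sikora \cite{Si}.

\begin{prop}\label{closed}
Let $p$ be odd, and let $G$ be the largest $4$-generator group of class two and exponent $p$. For every $n\geq4$ there is a closed oriented $3$-manifold $M$ with $b_1(M)=n$ whose fundamental group does not surject onto $G$.
\end{prop}

\begin{proof}
Every alternating trilinear form on $\Z^n$ is the cup product form of a closed oriented $M$ with $H_1(M)\simeq\Z^n$ \cite{Su}. Let $\omega$ be its reduction modulo $p$.

A surjection $\pi_1(M)\to G$ gives four independent classes in $H^1(M,\F_p)$. Each pair of them lifts to the Heisenberg group, so their cup products vanish. They span a $4$-dimensional subspace $V$ with $\omega(V,V,\cdot)=0$.

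For a given $V$, this imposes $6(n-4)+4$ independent linear conditions on $\omega$. There are fewer than $2p^{4(n-4)}$ subspaces $V$. Hence some $\omega$ admits no such subspace.
\end{proof}

\subsection{Deciding whether a surjection exists}

For a nonabelian finite simple group, counting the homomorphisms from a knot group that send meridians to a given nontrivial conjugacy class is $\#$P-complete, by Kuperberg and Samperton \cite{KS}. For a nilpotent target, the obvious search for a surjection takes time exponential in the number of components. Theorem~\ref{main1} removes this factor.

\begin{coro}
Fix a finite nilpotent group $G$. Given a diagram of a link $L$, one can decide in polynomial time whether $\pi_L$ surjects onto $G$.
\end{coro}

\begin{proof}
If $L$ has at least $n(G)$ components, the answer is yes. Otherwise choose a base arc on each component, and run through the boundedly many ways of assigning elements of $G$ to these arcs.

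Given such an assignment, first give every arc the value of the base arc of its component. Then recompute the values by traveling along each component from its base arc and applying the Wirtinger relations, using the previous values for the overpassing arcs. Repeat this $c$ times, where $c$ is the class of $G$.

Suppose that a homomorphism extends the assignment. The initial values agree with it modulo $\gamma_2G$, and each round improves agreement modulo $\gamma_jG$ to agreement modulo $\gamma_{j+1}G$. So it is enough to test whether the final values satisfy the Wirtinger relations and generate $G$.
\end{proof}

\end{document}
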